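# Irreducible Cuts and Structure Trees of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a group $G$ acts with finitely many orbits on a connected, locally finite graph $\Gamma$ of finite treewidth. Diekert and Weiß proved that $G$ acts with finitely many orbits on the structure tree of optimally nested cuts of $\Gamma$, with the same stabilizers as on $\Gamma$ up to finite index. We give a short, self-contained proof of their theorem in its full generality. The main step bounds the degree of the structure tree by counting with one balanced separator. It replaces the whole analysis of blocks and their ends.

## 1 Introduction

By a theorem of Muller and Schupp [MS83], the groups with a context-free word problem are the finitely generated virtually free groups. The original argument rests on Stallings' structure theorem [St71] and was completed by Dunwoody's accessibility theorem [Du85]. A later proof by Antolín [An11] uses instead a theorem on almost invariant functions from [Du79].

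Diekert and Weiß [DW13] gave a proof which needs none of these results. Cayley graphs of context-free groups have finite treewidth, and their main theorem [DW13, Thm. 5.9] turns this property into an action on a tree. It concerns a class $\mathcal G$ of groups closed under passing to normal subgroups of finite index, and it says the following. *If $G$ acts on a connected, locally finite graph of finite treewidth with finitely many orbits and with vertex stabilizers in $\mathcal G$, then $G$ acts on the structure tree $T(\mathcal C_{\rm opt})$ with finitely many orbits and with virtually $\mathcal G$ vertex and edge stabilizers.*

Their proof has two parts. The first shows that optimal cuts are nested, by a case analysis on the position of two bi-infinite paths. The second controls the vertex stabilizers. Following Thomassen and Woess [TW93], it attaches a subgraph, called a block, to each vertex of the tree. One shows that the block is connected, that its stabilizer acts on it with finitely many orbits, and that it has at most one end. A further argument with bi-infinite geodesics excludes exactly one end. Treatments based on canonical tree decompositions likewise pass through the ends of the parts; see [HLMR18] and [LL20, Sec. 3].

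Our starting point is that the second part can be replaced by counting. Pick one vertex of $\Gamma$ from each branch at a vertex of the structure tree. Every cut of the tree has at most one chosen vertex on its smaller side. Cuts of bounded size are Boolean combinations of boundedly many cuts of the tree, so they have boundedly many chosen vertices on their smaller side. But finite treewidth allows us to halve any finite set with a separator of bounded size. Hence the number of branches is bounded, and the claim on stabilizers follows at once. We also shorten the first part: optimal cuts are *irreducible* for a suitable norm, and irreducible cuts are nested by a three-line argument.

Several ingredients are known, although we prove all that the theorem needs. Lemma 3.1 is due to Thomassen and Woess [TW93, Prop. 4.1]. The crossing inequality in Lemma 3.2 comes from Dunwoody and Krön [DK15, Kr10] and is also used in [DW13]. The principle that sets which cannot be built from smaller ones form a nested generating set goes back to Dicks and Dunwoody [DD89, Sec. II.2]. The closest model for Proposition 3.4 is the version of Bowditch and Dunwoody for Bergman's norm [Be68], presented in [Di18, Sec. 5]. The tree construction is Dunwoody's [Du79], in Roller's form as given in [Di18, Sec. 4]. Balanced separators are due to Robertson and Seymour [RS86]; DeVos and Mohar [DM11] applied them to finite vertex-transitive graphs. To our knowledge, the counting argument (Proposition 5.2) and the treatment of optimal cuts through irreducibility are new.

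Section 2 collects notation. Section 3 constructs two structure trees, one from all irreducible cuts and one from the optimal cuts. Section 4 reduces the theorem to local finiteness of the tree. Section 5 contains the counting argument and the main result, Theorem 5.4. A reader who wants some tree with the stated properties, and not specifically $T(\mathcal C_{\rm opt})$, may skip Section 3.3 and Lemma 5.3. The rest does not use infinite paths at all.

## 2 Preliminaries

### 2.1 Preliminaries on graphs

Throughout, $\Gamma$ is a connected, locally finite graph with vertex set $V\neq\emptyset$. Loops and multiple edges are allowed. The *sides* of a set $A\subseteq V$ are $A$ and $\overline A=V\setminus A$. We write $\delta A$ for the set of undirected edges joining the two sides, and $\beta A$ for the set of endpoints of these edges. A connected set of vertices which avoids $\beta A$ lies in one side of $A$.

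The sets $A$ with finite $\delta A$ form a Boolean algebra $\mathcal B$. A *cut* is a set $C\in\mathcal B$ whose sides are both non-empty and connected. It is a *$k$-cut* if $|\delta C|\le k$.

The four intersections of a side of $A$ with a side of $B$ are the *corners* of $A$ and $B$. The two sets *cross* if no corner is empty. Otherwise they are *nested*, which means that a side of one is contained in a side of the other.

A *decomposition* of $A\in\mathcal B$ is a pair of disjoint sets $A_1,A_2\in\mathcal B$ whose union is a side of $A$. If $A\in\mathcal B\setminus\{\emptyset,V\}$ is not a cut, then one of its sides falls into two non-empty parts with no edge between them. This gives a decomposition with

$$|\delta A|=|\delta A_1|+|\delta A_2|,\qquad |\delta A_1|,\,|\delta A_2|\ge 1. \tag{2.1}$$

### 2.2 Preliminaries on groups

Groups act on graphs by automorphisms and may invert edges. The stabilizer of a vertex, edge or set $x$ is denoted by $G_x$. A group is *virtually $\mathcal G$* if some subgroup of finite index belongs to the class $\mathcal G$. Recall that a subgroup of finite index contains a normal subgroup of finite index, namely the intersection of its conjugates.

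## 3 Cuts and structure trees

### 3.1 Cuts and irreducible cuts

**Lemma 3.1.** *Let $k\in\mathbb N$. Only finitely many $k$-cuts have two given vertices $u,v$ on different sides. In particular, each vertex lies in $\beta C$ for only finitely many $k$-cuts $C$.*

*Proof.* Both sides of such a cut $C$ are connected. So $\delta C$ determines $\{C,\overline C\}$ and is an inclusion-minimal edge set separating $u$ from $v$. We show by induction on $k$ that any graph has only finitely many such minimal sets $F$ with $|F|\le k$. If $k=0$, or if no path joins $u$ and $v$, only $F=\emptyset$ is possible. Otherwise fix such a path. Then $F$ contains one of its finitely many edges $e$, and $F\setminus\{e\}$ is a minimal separating set in the graph with $e$ deleted. So induction applies. The last assertion follows because each vertex has finitely many neighbors. ∎

Fix $\ell\in\mathbb N$. For $A\in\mathcal B$ let $m(A)$ be the number of $\ell$-cuts which cross $A$. Both sides of such a cut meet the finite set $\beta A$, so $m(A)$ is finite by Lemma 3.1. The *norm* of $A$ is

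$$\|A\|=\bigl(|\delta A|,\,m(A)\bigr)\in\mathbb N^2 .$$

We add norms componentwise and compare them lexicographically. This is a well-order compatible with addition. The norm is invariant under complementation and under automorphisms of $\Gamma$.

**Lemma 3.2.** *If two $\ell$-cuts $C,D$ cross, then $\|C\setminus D\|+\|D\setminus C\|<\|C\|+\|D\|$.*

*Proof.* Put $P=C\setminus D$ and $Q=D\setminus C$. We have $|\delta P|+|\delta Q|\le|\delta C|+|\delta D|$, because edges between $C\cap D$ and $\overline C\cap\overline D$ count only on the right, and all other edges count equally on both sides. It remains to show $m(P)+m(Q)<m(C)+m(D)$. Let $F$ be an $\ell$-cut.

Suppose that $F$ is nested with $C$ or with $D$. Then a side of $F$ lies in one of $C,\overline C,D,\overline D$. Each of these sets misses $P$ or $Q$, so $F$ is nested with $P$ or with $Q$.

Suppose that $F$ is nested with both. Then $F'\subseteq C'$ and $F''\subseteq D'$ for some sides $F',F''$ of $F$, $C'$ of $C$, and $D'$ of $D$. Since $C$ and $D$ cross, $C'\cup D'\ne V$, and so $F'=F''$. Thus $F'$ lies in a single corner, and $F$ is nested with both $P$ and $Q$.

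Hence $F$ crosses at most as many of $P,Q$ as of $C,D$. The cut $F=C$ crosses $D$ but neither $P$ nor $Q$, so the inequality is strict. ∎

**Definition 3.3.** A set $A\in\mathcal B\setminus\{\emptyset,V\}$ is *irreducible* if it has no decomposition into two sets of smaller norm. We denote by $\mathcal C_{\rm irr}$ the family of irreducible sets $A$ with $|\delta A|\le\ell$.

By (2.1), the members of $\mathcal C_{\rm irr}$ are $\ell$-cuts. The family is invariant under complementation and under automorphisms.

**Proposition 3.4.** *The cuts in $\mathcal C_{\rm irr}$ are pairwise nested. Every set $A$ with $|\delta A|\le\ell$ is a Boolean combination of them.*

*Proof.* Suppose that $C,D\in\mathcal C_{\rm irr}$ cross. After passing to complements, we may assume that $C\cap D$ has the least norm among the four corners. Since $C\cap D$ and $C\setminus D$ form a decomposition of $C$, irreducibility gives $\|C\setminus D\|\ge\|C\|$. Likewise $\|D\setminus C\|\ge\|D\|$. This contradicts Lemma 3.2.

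The second assertion follows by induction on $\|A\|$. Unless $A$ is $\emptyset$, $V$ or irreducible, it has a decomposition into two sets of smaller norm, and these again have at most $\ell$ boundary edges. ∎

### 3.2 The structure tree

In this paper a *tree set* is a family $\mathcal C$ of pairwise nested $\ell$-cuts which is closed under complementation. For $C\in\mathcal C$ put

$$\sigma(C)=\{F\in\mathcal C \mid C\subseteq F\ \text{ or }\ \overline C\subsetneq F\}.$$

This set contains exactly one side of every $F\in\mathcal C$. That is clear for $F\in\{C,\overline C\}$. For any other $F$, nestedness puts a side of $C$ properly inside $F$ or $\overline F$, and this cannot happen for both.

The graph $T(\mathcal C)$ has the sets $\sigma(C)$ as vertices. Each $C\in\mathcal C$ is a directed edge from $\sigma(C)$ to $\sigma(\overline C)$, with reverse edge $\overline C$. By convention, $T(\emptyset)$ is a single vertex. We write $C\prec D$ if $C\subsetneq D$ and no member of $\mathcal C$ lies strictly between them.

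**Lemma 3.5.** *For distinct $C,D\in\mathcal C$ we have $\sigma(C)=\sigma(D)$ if and only if $\overline C\prec D$.*

*Proof.* Let $\sigma(C)=\sigma(D)$. Since $D\in\sigma(C)$, we have $C\subsetneq D$ or $\overline C\subsetneq D$. In the first case $C$ would contain no side of $D$, although $C\in\sigma(D)$. So $\overline C\subsetneq D$. A cut $F\in\mathcal C$ strictly between them would give $F\in\sigma(C)$ and $\overline F\in\sigma(D)$, which is impossible.

Conversely, let $\overline C\prec D$, and suppose that $F\in\sigma(C)$ and $\overline F\in\sigma(D)$. This means

$$(C\subseteq F\ \text{ or }\ \overline C\subsetneq F)\quad\text{and}\quad(F\subseteq\overline D\ \text{ or }\ F\subsetneq D).$$

Since $\overline C\subsetneq D$, none of $C\subseteq\overline D$, $C\subseteq D$, $\overline C\subseteq\overline D$ holds. This leaves $\overline C\subsetneq F\subsetneq D$, a contradiction. ∎

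Thus equality of $\sigma(C)$ and $\sigma(D)$ is the relation $C\sim D$ of [DW13, Def. 3.9], and $T(\mathcal C)$ is the structure tree as defined there.

**Proposition 3.6.** *For every tree set $\mathcal C$, the graph $T(\mathcal C)$ is a tree.*

*Proof.* By Lemma 3.5, the edge paths without backtracking are exactly the chains $C_1\prec\dots\prec C_n$. Such a path is not closed, because $C_n$ belongs to $\sigma(C_1)$ but not to $\sigma(\overline{C_n})$.

Any two edges $C,D$ can be oriented so that $C\subseteq D$. Every cut between them separates a fixed vertex of $C$ from a fixed vertex of $\overline D$. By Lemma 3.1, only finitely many members of $\mathcal C$ do so. A maximal chain from $C$ to $D$ is therefore a path containing both edges. ∎

### 3.3 Optimal cuts

A set $A\in\mathcal B$ *splits* a bi-infinite simple path $\alpha$ if both sides of $A$ contain infinitely many vertices of $\alpha$. We note two facts. The first is immediate, and the second follows from it by (2.1).

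* **(S1)** If $A$ splits $\alpha$, then every decomposition of $A$ has a member which splits $\alpha$.
* **(S2)** Among the sets which split $\alpha$, any set with the fewest boundary edges is a cut.

Call $\Gamma$ *$\ell$-accessible* if every such path which is split by a cut is split by an $\ell$-cut. In this situation a cut is *optimal* if, for some $\alpha$, it has the least norm among the cuts which split $\alpha$. In other words, one first minimizes $|\delta C|$ and then $m(C)$, exactly as in [DW13, Def. 3.6]. The family $\mathcal C_{\rm opt}$ of optimal cuts is invariant under complementation and under automorphisms.

**Proposition 3.7.** *Let $\Gamma$ be $\ell$-accessible. Then $\mathcal C_{\rm opt}\subseteq\mathcal C_{\rm irr}$, so $\mathcal C_{\rm opt}$ is a tree set. Every cut is a Boolean combination of optimal cuts and singletons.*

*Proof.* A cut which is optimal for $\alpha$ is an $\ell$-cut. By (S2), it has the least norm among all sets in $\mathcal B$ which split $\alpha$. By (S1), it is irreducible.

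Let $\mathcal A$ be the Boolean algebra generated by the optimal cuts and the singletons, and suppose that some cut $C$ is not in $\mathcal A$. Choose adjacent vertices $u_0\in C$ and $v_0\in\overline C$, and spanning trees of $C$ and $\overline C$ rooted at them. Let $R_w$ consist of the vertex $w$ and its descendants. Call $(u,v)\in C\times\overline C$ *inseparable* if no member of $\mathcal A$ contains $R_u$ and misses $R_v$. Then $(u_0,v_0)$ is inseparable.

If $(u,v)$ is inseparable, then so is $(u',v)$ for some child $u'$ of $u$. Otherwise take a witness in $\mathcal A$ for each of the finitely many children; the union of these witnesses and $\{u\}$ contains $R_u$ and misses $R_v$. Since $\mathcal A$ is closed under complementation, we can likewise pass to a child of $v$. Alternating the two steps yields a bi-infinite simple path

$$\alpha=\dots,v_1,v_0,u_0,u_1,\dots$$

for which all pairs $(u_i,v_i)$ are inseparable.

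The path $\alpha$ is split by $C$, and hence by an optimal cut $D$. For large $i$, the connected sets $R_{u_i}$ and $R_{v_i}$ avoid the finite set $\beta D$, so each lies in one side of $D$. Together they contain all but finitely many vertices of $\alpha$, so these sides are different. Thus $(u_i,v_i)$ is not inseparable, a contradiction. ∎

## 4 Actions on $\Gamma$ and its structure trees

From now on, a group $G$ acts on $\Gamma$ with finitely many orbits. If a tree set $\mathcal C$ is $G$-invariant, then $G$ acts on $T(\mathcal C)$, since $g\sigma(C)=\sigma(gC)$.

**Lemma 4.1.** *For every $k$, there are only finitely many orbits of $k$-cuts.*

*Proof.* Let $U\subseteq V$ be a finite set meeting every orbit. Each $k$-cut has a translate $C$ with $\beta C\cap U\ne\emptyset$. By Lemma 3.1 there are only finitely many such $C$. ∎

**Proposition 4.2.** *Let $\mathcal G$ be a class of groups which is closed under passing to normal subgroups of finite index and contains $G_v$ for all $v\in V$. Let $\mathcal C\ne\emptyset$ be a $G$-invariant tree set such that $T(\mathcal C)$ is locally finite. Then $G\backslash T(\mathcal C)$ is finite, and all vertex and edge stabilizers of $T(\mathcal C)$ are virtually $\mathcal G$.*

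*Proof.* There are finitely many orbits of edges by Lemma 4.1, and every vertex is the source of an edge. So the quotient is finite.

Let $C\in\mathcal C$ and $v\in\beta C$. The $G_C$-orbit of $v$ lies in the finite set $\beta C$, and the $G_v$-orbit of $C$ is finite by Lemma 3.1. Hence $G_C\cap G_v$ has finite index in both $G_C$ and $G_v$. It contains a finite-index normal subgroup $H$ of $G_v$. Then $H\in\mathcal G$, and $H$ has finite index in $G_C$. Finally, $G_C$ has index at most two in $G_{\{C,\overline C\}}$, and it has finite index in $G_{\sigma(C)}$ because only finitely many edges leave $\sigma(C)$. ∎

## 5 Finite treewidth

A *tree decomposition* of $\Gamma$ is a tree $Y$ with a *bag* $X_y\subseteq V$ for each node $y$, subject to two conditions. The endpoints of each edge of $\Gamma$ lie in a common bag, and for each $v\in V$ the nodes whose bags contain $v$ form a non-empty subtree. It follows that for every non-empty connected set $K\subseteq V$, the nodes whose bags meet $K$ form a subtree $Y_K$. The graph has *finite treewidth* if it has a tree decomposition with bags of bounded size.

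In this section we fix a tree decomposition whose bags have at most $b$ elements. Since $G$ has finitely many orbits, the degrees in $\Gamma$ are bounded by some $d$. Put $k=bd$. Then at most $k$ edges are incident with any one bag.

**Lemma 5.1.** *For every finite set $Z\subseteq V$ there is a bag $X$ such that each component of $\Gamma-X$ contains at most half of the vertices of $Z$.*

*Proof.* For each $z\in Z$ pick a node $y_z$ whose bag contains $z$. Let $y$ be a node minimizing $\sum_{z\in Z}\operatorname{dist}(y,y_z)$. No component of $Y-y$ contains $y_z$ for more than half of the $z$, since a step towards it would decrease the sum. If $K$ is a component of $\Gamma-X_y$, then $Y_K$ avoids $y$ and hence lies in one component of $Y-y$. So $X=X_y$ works. ∎

The next proposition is the main step of the proof.

**Proposition 5.2.** *Let $\mathcal C$ be a $G$-invariant tree set such that every $k$-cut is a Boolean combination of members of $\mathcal C$ and singletons. Then $T(\mathcal C)$ has bounded degree. If $\mathcal C=\emptyset$, then $\Gamma$ is finite.*

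*Proof.* Call a finite set $Z\subseteq V$ *scattered* if every $F\in\mathcal C$ has a side containing at most one vertex of $Z$.

Let $C_1,\dots,C_n$ be distinct edges leaving a vertex $t$ of $T(\mathcal C)$. By Lemma 3.5, the sets $\overline{C_i}$ are pairwise disjoint. Pick $z_i\in\overline{C_i}$. We claim that $\{z_1,\dots,z_n\}$ is scattered. Every cut in $\mathcal C$ has a side $F$ which belongs to $t$. If $z_i\notin F$, then $F\in t=\sigma(C_i)$ forces $C_i\subseteq F$, so $F$ contains all the other $z_j$. This proves the claim. If $\mathcal C=\emptyset$, then every finite set is scattered. For both assertions it therefore suffices to bound the size of scattered sets.

For $A\subseteq V$ define

$$\mu(A)=\sup_{Z\text{ scattered}}\ \min\bigl\{|Z\cap A|,\ |Z\setminus A|\bigr\}\ \in\ \mathbb N\cup\{\infty\}.$$

The minimum is the number of vertices one must delete from $Z$ so that the rest lies in one side of $A$. Hence

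$$\mu(\overline A)=\mu(A),\qquad \mu(A\cup B)\le\mu(A)+\mu(B).$$

We have $\mu\le1$ on $\mathcal C$ and on singletons, so $\mu$ is finite on every $k$-cut. As $\mu$ is $G$-invariant, Lemma 4.1 gives a common bound $N\in\mathbb N$ for its values on $k$-cuts. Induction on $|\delta A|$ using (2.1) now shows

$$\mu(A)\le N\,|\delta A|\qquad\text{whenever }|\delta A|\le k .$$

Let $Z$ be scattered, and let $X$ be a bag as in Lemma 5.1. Each component $K$ of $\Gamma-X$ satisfies $|Z\cap K|\le|Z\setminus K|$, and hence $|Z\cap K|\le\mu(K)$. The boundaries $\delta K$ are pairwise disjoint and consist of edges incident with $X$, so $\sum_K|\delta K|\le k$. Therefore

$$|Z|\ \le\ |X|+\sum_K\mu(K)\ \le\ b+N\sum_K|\delta K|\ \le\ b+Nk .\qquad ∎$$

The last lemma ensures that $\mathcal C_{\rm opt}$ is defined.

**Lemma 5.3.** *The graph $\Gamma$ is $k$-accessible.*

*Proof.* Let a cut $C$ split $\alpha$. Choose a finite subtree $Y_0$ of $Y$ whose bags cover $\beta C$, and let $S$ be the union of these bags. Since $S$ is finite, a tail of $\alpha$ lies in a component $K$ of $\Gamma-S$. The subtrees $Y_0$ and $Y_K$ are disjoint; let $y$ be the node of $Y_0$ nearest to $Y_K$. Every edge in $\delta K$ has an endpoint in $S$. This endpoint occurs in a bag of $Y_0$ and in a bag of $Y_K$, hence in $X_y$. Thus $|\delta K|\le k$.

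As $K$ avoids $\beta C$, it lies in one side of $C$, and so it splits $\alpha$. By (S2), some $k$-cut splits $\alpha$. ∎

**Theorem 5.4.** *Let $\mathcal G$ be a class of groups closed under passing to normal subgroups of finite index. Suppose that $G$ acts on a connected, locally finite graph $\Gamma$ of finite treewidth, with finitely many orbits and with all vertex stabilizers in $\mathcal G$. Then $\Gamma$ is $\ell$-accessible for some $\ell$. For every such $\ell$, the graph $T(\mathcal C_{\rm opt})$ is a tree of bounded degree, $G$ acts on it with finitely many orbits, and all its vertex and edge stabilizers are virtually $\mathcal G$.*

*The same conclusions hold for $T(\mathcal C_{\rm irr})$ whenever $\ell\ge k$.*

*Proof.* Accessibility is Lemma 5.3. Let $\mathcal C$ be $\mathcal C_{\rm opt}$ or $\mathcal C_{\rm irr}$. By Proposition 3.7 or Proposition 3.4, respectively, $\mathcal C$ satisfies the hypotheses of Proposition 5.2. So the tree $T(\mathcal C)$ of Proposition 3.6 has bounded degree. If $\mathcal C\ne\emptyset$, Proposition 4.2 finishes the proof. If $\mathcal C=\emptyset$, the tree is a single vertex with stabilizer $G$. In this case $\Gamma$ is finite, so each $G_v\in\mathcal G$ has finite index in $G$. ∎

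**Corollary 5.5.** *If all stabilizers $G_v$ in Theorem 5.4 are finite, then $G$ is the fundamental group of a finite graph of finite groups. In particular, $G$ is finitely generated and virtually free.*

*Proof.* Take for $\mathcal G$ the class of finite groups, and subdivide each edge of the tree to remove inversions. A group acting on a tree without inversions is the fundamental group of a graph of groups on the quotient graph, whose vertex and edge groups are stabilizers [Se80, I.5.4]. The fundamental group of a finite graph of finite groups is finitely generated and virtually free [KPS73]. ∎

## 6 Conclusion

We have proved the theorem of Diekert and Weiß for their tree and with their hypotheses. Beyond accessibility, finite treewidth is used only to halve a finite set, and the tree decomposition needs no normalization. The degree bound uses the group only to make $N$ uniform. It applies to every invariant tree set which, together with the singletons, generates the $k$-cuts. For the step from finite treewidth to virtual freeness in the Muller–Schupp theorem, the irreducible cuts already suffice.
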